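\documentclass[10pt,a4paper,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{facts}[thm]{Facts}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\theoremstyle{definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem*{outl}{Outline}

\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}

\title[Rigidity of quasihomomorphisms]{A short proof of rigidity for\\
quasihomomorphisms to real algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Douba, Fournier-Facio, Hughes and Machado proved that a quasihomomorphism to a
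real linear algebraic group can be changed by a bounded amount, on a subgroup of
finite index, so that its defect lies in a bounded conjugation-invariant set. We
give a short proof of their theorem, in all of its forms, using the matrix algebra
generated by the defect. The proof also shows that there is no need to pass to a
subgroup of finite index.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a group and let $G$ be a real algebraic group, that is, a
Zariski-closed subgroup of some $\GL_n(\RR)$. Relatively compact subsets of a
locally compact group will be called \emph{bounded}. The \emph{defect} of a map
$f\colon\Gamma\to G$ is the set $D_f$ of all elements
\[
\partial_f(x,y):=f(y)^{-1}f(x)^{-1}f(xy),\qquad x,y\in\Gamma,
\]
and $f$ is a \emph{quasihomomorphism} when this set is bounded.

In this paper, a \emph{bounded modification} of $f$ is a quasihomomorphism
$f'\colon\Gamma\to G'$ to an algebraic subgroup $G'<G$ such that
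$\{f(x)^{-1}f'(x):x\in\Gamma\}$ is bounded. The term comes from the work of Douba,
Fournier-Facio, Hughes and Machado \cite{DFHM}, where $f'$ only has to be defined
on a finite-index subgroup of $\Gamma$. We give a short proof of their main
theorem, with $f'$ defined on all of $\Gamma$.

\begin{thmx}[Main theorem, succinct form]\label{succinct}
Every quasihomomorphism from $\Gamma$ to a real algebraic group has a bounded
modification $f'\colon\Gamma\to G'$ whose defect lies in a bounded subset of $G'$
that is invariant under conjugation by $G'$.
\end{thmx}

The question of how far a quasihomomorphism can be from a homomorphism goes back to
Ulam \cite[Chapter 6]{Ulam}. For discrete targets it was answered by Fujiwara and
Kapovich \cite{FK}: on a subgroup of finite index, a bounded change makes the
defect central. Quasihomomorphisms with a compact conjugation-invariant error set
arise in Hrushovski's work on approximate subgroups \cite{Hru}.
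Theorem~\ref{succinct} says that this weaker condition can always be reached in a
real algebraic group. Centrality cannot, as is shown in \cite[Section 6]{DFHM} for
the target $\mathrm{SO}(2)\ltimes\RR^2$.

The second form of the main theorem of \cite{DFHM} locates the defect more
precisely. As in \cite{Hru,DFHM}, a normal subgroup $A\cong\RR^k$ is called
\emph{rigid} if the conjugacy action of the ambient group has compact image in
$\GL_k(\RR)$.

\begin{thmx}[Main theorem, stronger form]\label{strong}
In Theorem~\ref{succinct}, one can arrange that $G'$ has algebraic normal subgroups
$C<M$ such that $C$ is compact, $M$ contains $D_{f'}$, and $A:=M/C\cong\RR^k$ is a
rigid abelian algebraic normal subgroup of $G'/C$.
\end{thmx}

Two further versions are stated in \cite{DFHM}, and we recover both. The first has
a hypothesis on the bounded cohomology of the source, and the second has a
hypothesis on the target.

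\begin{corx}\label{cohomology}
Assume that $H^2_b(\Gamma;\pi)=0$ whenever $\pi$ is a finite-dimensional orthogonal
representation of $\Gamma$ without non-zero invariant vectors. Then every
quasihomomorphism from $\Gamma$ to a real algebraic group has a bounded
modification whose defect is central modulo a compact algebraic normal subgroup of
its target. If also $H^2_b(\Gamma;\RR)=0$, then ``central'' can be replaced by
``trivial''.
\end{corx}

\begin{thmx}\label{central}
Let $G$ be a real algebraic group whose only compact algebraic quotient is the
trivial one. If the image of a quasihomomorphism $f\colon\Gamma\to G$ generates a
Zariski-dense subgroup, then $f$ has a bounded modification with central defect.
\end{thmx}

The overall plan is that of Fujiwara and Kapovich
\cite[Sections 2.3 and 3.1]{FK}, and is also followed in \cite{DFHM}. One shows that
conjugation by $f(\Gamma)$ gives a bounded family of automorphisms of a group
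containing $D_f$, and then corrects $f$ by elements of that group. For discrete
targets, the first step works because an automorphism of $\langle D_f\rangle$ is
determined by its values on the finite set $D_f$. For real targets, the first step
is \cite[Proposition 5.5]{DFHM}, and it takes up most of that paper. Its proof uses
a reduction to connected groups, dynamics on flag varieties for the simple factors,
the Baker--Campbell--Hausdorff formula for the unipotent radical, and the
Arzel\`a--Ascoli theorem in an automorphism group.

Our contribution is to replace the group $\langle D_f\rangle$ by its linear span $V$
in the space of matrices, a device familiar from the work of Burnside and Schur on
linear groups. A basis of $V$ then does the job of a finite generating set, and the
first step becomes a few lines of linear algebra (Proposition~\ref{bounded}). In
the second step we work inside $\GL(V)$, where connectedness plays no role. The idea
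of correcting $f$ into the product of a centraliser and a compact group is taken
from \cite[Section 5.4]{DFHM}. No result of \cite{DFHM}, \cite{FK} or \cite{Hru} is
assumed: Theorems~\ref{succinct} and~\ref{strong} rely on the classical
Facts~\ref{facts}, and Theorem~\ref{central} also uses a theorem of Matsumoto.

\begin{outl}
Section~\ref{s:qhm} records three identities for the defect, and
Section~\ref{s:lag} recalls what we need about algebraic groups and Lie groups.
The four statements above are proved in Section~\ref{s:proof}.
\end{outl}

\section{Generalities on quasihomomorphisms}\label{s:qhm}

\begin{notn}
We write $g^h=h^{-1}gh$ and $S^T=\{s^t:s\in S,\ t\in T\}$. A map is \emph{bounded}
if its image is. The pointwise product of two maps $f,\ell\colon\Gamma\to G$ is
denoted by $f\ell$.
\end{notn}

The first two identities below come from \cite[Sections 2.2 and 2.3]{FK}.

\begin{lemma}
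For all maps $f,\ell$ from $\Gamma$ to a group, and all $x,y,z\in\Gamma$,
\begin{align}
\partial_f(x,y)^{f(z)}
  &=\partial_f(y,z)\,\partial_f(x,yz)\,\partial_f(xy,z)^{-1},\label{e:conj}\\
f(x)^{-1}
  &=f(x^{-1})\,\partial_f(x,x^{-1})\,\partial_f(1,1),\label{e:inv}\\
\partial_{f\ell}(x,y)
  &=\ell(y)^{-1}\,\bigl(\ell(x)^{-1}\bigr)^{f(y)}\,\partial_f(x,y)\,\ell(xy).
  \label{e:mod}
\end{align}
\end{lemma}

\begin{proof}
The two ways of bracketing $xyz$ give
\[
f(x)f(y)\,\partial_f(x,y)\,f(z)\,\partial_f(xy,z)=f(xyz)
=f(x)f(y)f(z)\,\partial_f(y,z)\,\partial_f(x,yz),
\]
which is \eqref{e:conj}. For the other two, substitute the definition of
$\partial$, noting that $\partial_f(1,1)=f(1)^{-1}$.
\end{proof}

\section{Real algebraic groups}\label{s:lag}

Topological terms refer to the Hausdorff topology unless the Zariski topology is
named. For (a) and (b) below see \cite[Sections 3.1 and 3.2]{PR}, for (c) see
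\cite[Chapter 3, \S4]{OV}, and for (d) see \cite[Chapter XV, Theorem 3.1]{Hoc}.

\begin{facts}\label{facts}
Let $G$ be a real algebraic group.
\begin{enumerate}[(a)]
\item $G$ has finitely many connected components.
\item If $\varphi\colon G\to\GL_m(\RR)$ is an algebraic homomorphism, then
$\varphi(G)$ is open in its Zariski-closure, hence closed in $\GL_m(\RR)$, and the
map $G\to\varphi(G)$ is open.
\item Every compact subgroup of $\GL_m(\RR)$ is algebraic.
\item In a Lie group $H$ with finitely many connected components, every compact
subgroup lies in a maximal one, and $H/K$ is contractible for every maximal compact
subgroup $K$.
\end{enumerate}
\end{facts}

In (b), every bounded map to $\varphi(G)$ lifts to a bounded map to $G$. Indeed, a
compact subset of $\varphi(G)$ is covered by the images of finitely many bounded
open subsets of $G$. Also, if $C\lhd G$ is algebraic, then (b) identifies $G/C$ with
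an open subgroup of the real points of the algebraic quotient. A subgroup of $G/C$
is \emph{algebraic} if it is Zariski-closed in $G/C$, or equivalently if its
preimage in $G$ is algebraic.

We use (d) only through the following standard consequence.

\begin{lemma}\label{supplement}
Let $N$ be a closed normal subgroup of a Lie group $H$. If $N$ has finitely many
connected components and $H/N$ is compact, then there is a compact subgroup $K<H$
such that $H=KN$ and $H/K$ is contractible.
\end{lemma}

\begin{proof}
The group $H$ has finitely many components, since $N$ and $H/N$ do. Extend a
maximal compact subgroup of $N$ to a maximal compact subgroup $K$ of $H$. By (d),
the bundle $H/K\to H/KN$ has contractible total space and contractible fibre
$N/(K\cap N)$, so its base is contractible. The base is also a closed manifold, so
its top-degree homology mod $2$ is non-zero. It is therefore a point.
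\end{proof}

\section{Proof of the main theorem}\label{s:proof}

Fix a real algebraic group $G<\GL_n(\RR)$ and a quasihomomorphism
$f\colon\Gamma\to G$, and write $D=D_f$. After shrinking $G$, we may assume that
$\langle f(\Gamma)\rangle$ is Zariski-dense in it.

\subsection{Setup}

Put
\[
V:=\operatorname{span}_{\RR}\langle D\rangle\subset\Mat_n(\RR),
\qquad L:=G\cap V.
\]
By \eqref{e:conj}, conjugation by any $f(z)$ maps $V$ into $V$, hence onto $V$.
The normaliser of a linear subspace is algebraic, so all of $G$ normalises $V$, and
we obtain an algebraic homomorphism
\[
\rho\colon G\to\GL(V),\qquad \rho(g)v=gvg^{-1}.
\]
The space $V$ is a unital subalgebra of $\Mat_n(\RR)$, and the inverse of an
invertible matrix is a polynomial in that matrix. Thus $L$ is an algebraic normal
subgroup of $G$, and it contains $D$.

By Facts~\ref{facts}(b), the groups $\rho(G)$ and $\rho(L)$ are closed in $\GL(V)$.
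Since $\rho(G)$ acts continuously on $L\subset V$,
\begin{equation}\label{e:orbit}
\text{if $S\subset L$ and $\rho(T)\subset\rho(G)$ are bounded, then
$S^T\subset L$ is bounded.}
\end{equation}

\subsection{The conjugacy action on \texorpdfstring{$V$}{V}}

\begin{prop}\label{bounded}
The set $\rho(f(\Gamma))$ is bounded in $\GL(V)$, and hence in $\rho(G)$.
\end{prop}

\begin{proof}
Choose a basis $d_1,\dots,d_m$ of $V$ inside $\langle D\rangle$. By \eqref{e:conj},
the set $D^{f(\Gamma)}\subset D^2D^{-1}$ is bounded. Each $d_i$ is a fixed word in
$D\cup D^{-1}$, so the vectors $\rho(f(x))^{-1}d_i=d_i^{f(x)}$ stay bounded as $x$
ranges over $\Gamma$. Hence the operators $\rho(f(x))^{-1}$ are uniformly bounded
in norm. So are the operators $\rho(f(x))$, because
$f(\Gamma)\subset f(\Gamma)^{-1}D^{-2}$ by \eqref{e:inv}. These two bounds confine
$\rho(f(\Gamma))$ to a compact subset of $\GL(V)$.
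\end{proof}

\subsection{The bounded modification}

\begin{claim}\label{compact}
There is a compact subgroup $K<\rho(G)$ with $\rho(f(\Gamma))\subset K\rho(L)$.
\end{claim}

\begin{proof}
Since $D\subset L$, the map $\Gamma\to\rho(G)/\rho(L)$ induced by $f$ is a
homomorphism. By Proposition~\ref{bounded}, the closure of its image is a compact
group. Let $H<\rho(G)$ be the preimage of this group, and apply
Lemma~\ref{supplement} with $N=\rho(L)$, which has finitely many components by
Facts~\ref{facts}(a).
\end{proof}

Let $K$ be any subgroup as in Claim~\ref{compact}, and put
\[
G':=\rho^{-1}(K),\qquad M:=G'\cap L.
\]
Both groups are algebraic by Facts~\ref{facts}(c), and $M$ is normal in $G'$.

\begin{claim}\label{modification}
There is a bounded modification $f'\colon\Gamma\to G'$ of $f$ with
$D_{f'}\subset M$.
\end{claim}

\begin{proof}
For each $x\in\Gamma$, choose $\lambda(x)\in\rho(L)$ with
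$\rho(f(x))\lambda(x)\in K$. The map $\lambda$ takes values in
$\rho(f(\Gamma))^{-1}K$, so it is bounded by Proposition~\ref{bounded}. Lift it to
a bounded map $\ell\colon\Gamma\to L$. Then $f':=f\ell$ takes values in $G'$. Each
of the four factors on the right of \eqref{e:mod} ranges over a bounded subset of
$L$; for the second factor, this is \eqref{e:orbit} with $T=f(\Gamma)$. So $D_{f'}$
is a bounded subset of $G'\cap L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{succinct}]
Take $f'$ from Claim~\ref{modification}. The set $(D_{f'})^{G'}$ contains $D_{f'}$
and is invariant under conjugation by $G'$. It is bounded by \eqref{e:orbit},
because $\rho(G')=K$ is compact.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{strong}]
We keep the same $f'$. The algebraic group $Z:=M\cap\ker\rho$ is central in $M$,
since $M\subset V$. By Facts~\ref{facts}(b), the quotient $M/Z\cong\rho(M)$ is a
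closed subgroup of $K$, so it is compact. Lemma~\ref{supplement} gives a compact
subgroup $C<M$ such that $M=CZ$ and $M/C$ is contractible.

As $Z$ is central, $C$ is normal in $M$ and $A:=M/C$ is abelian. A contractible
abelian Lie group is isomorphic to some $\RR^k$. In particular $A$ has no
non-trivial compact subgroup, so $C$ is the largest compact subgroup of $M$, and is
therefore normal in $G'$. The group $C$ is algebraic by Facts~\ref{facts}(c), and
$A$ is algebraic and normal in $G'/C$ because $M$ is so in $G'$. Finally, $G'$ acts
on $M$, and hence on $A$, through a continuous action of the compact group $K$.
Thus $A$ is rigid.
\end{proof}

\subsection{Central defect}

It remains to deduce the two variants.

\begin{proof}[Proof of Corollary~\ref{cohomology}]
Take $f'$, $G'$, $M$, $C$ and $A$ as in Theorem~\ref{strong}. Let
$h\colon\Gamma\to G'/C$ be the map induced by $f'$, and write $A$ additively. Since
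$c:=\partial_h$ takes values in the abelian group $A$, the formula
$a\cdot x:=a^{h(x)}$ defines a right action of $\Gamma$ on $A$. By rigidity, this
action preserves an inner product. Identity \eqref{e:conj} says that the bounded
map $c$ is a $2$-cocycle, and \eqref{e:mod} says that for every
$b\colon\Gamma\to A$,
\[
\partial_{hb}=c-\delta b,\qquad\text{where }
\delta b(x,y)=b(x)\cdot y-b(xy)+b(y).
\]
Split $A=A^\Gamma\oplus(A^\Gamma)^\perp$. By hypothesis, the second component of
$c$ equals $\delta b$ for a bounded map $b$, and then $D_{hb}\subset A^\Gamma$. If
also $H^2_b(\Gamma;\RR)=0$, we can take $b$ bounded with $\delta b=c$, and then $hb$
is a homomorphism.

Lift $b$ to a map $\beta\colon\Gamma\to M$. Since $C$ is compact, $\beta$ is
bounded and $f'\beta$ is a quasihomomorphism. Let $G''<G'$ be the preimage of the
centraliser of $A^\Gamma$ in $G'/C$. This is an algebraic group containing $M$ and
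$f'(\Gamma)$, and $A^\Gamma$ is central in $G''/C$. So
$f'\beta\colon\Gamma\to G''$ is the required modification.
\end{proof}

For Theorem~\ref{central} we make a particular choice of $K$. Matsumoto's theorem
states that, in a Zariski-connected real algebraic group, a maximal split torus
$(\RR^\times)^r$ meets every connected component. See \cite{Mat} or
\cite[Th\'eor\`eme 14.4]{BT} for reductive groups; the general case follows by
taking a Levi factor, as the unipotent radical is connected. Consequently the
subgroup $\{\pm1\}^r$ meets every component.

\begin{proof}[Proof of Theorem~\ref{central}]
The normal subgroups $L$ and $\ker\rho$ commute. So $N:=L\ker\rho$ is the image of
an algebraic homomorphism $L\times\ker\rho\to G$, and is open in its
Zariski-closure. Let $Q$ be the group of real points of the algebraic quotient of
$G$ by this closure. The map $G\to Q$ factors through $\rho(G)/\rho(L)$, so by
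Claim~\ref{compact} it sends $f(\Gamma)$ into a compact subgroup of $Q$. This
subgroup is Zariski-dense, and algebraic by Facts~\ref{facts}(c). Hence $Q$ is
compact, and therefore trivial. We conclude that $N$ is open and Zariski-dense
in $G$.

The group $G$ is Zariski-connected, because it has no non-trivial finite algebraic
quotient. By Matsumoto's theorem, $G=EN$ for a subgroup $E\cong\{\pm1\}^r$.
Replacing $E$ by a complement of $E\cap N$ in $E$, we may assume that $E\cap N=1$.
Now $\rho(G)=\rho(E)\rho(L)$, so Claim~\ref{modification} applies with $K=\rho(E)$
and $G'=E\ker\rho$. Here $G'\cap N=\ker\rho$, and so
\[
D_{f'}\subset G'\cap L=L\cap\ker\rho.
\]
This group commutes with both $\ker\rho$ and $L$, hence with the Zariski-dense
subgroup $N$. It is therefore central in $G$.
\end{proof}

\end{document}
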